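\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Ratios of ground states of gapped Hamiltonians:\\
a short inductive proof of the stability of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof that a sum of gapped on-site
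Hamiltonians, perturbed by weak bounded interactions of finite range, has a
unique ground state and a spectral gap bounded below independently of the
size of the lattice. The result covers the main theorem of Del Vecchio,
Fr\"ohlich, Pizzo and Rossi, in every dimension and for every finite range,
with explicit constants.

The interaction potentials are added one at a time. The Hilbert space is a
commutative algebra, so one ground state can be divided by another, and we
show by induction that the ratio of two consecutive ground states is close to
$1$. The argument uses finite-dimensional linear algebra only. No
perturbation series, fixed-point problem, Lieb--Robinson bound or continuity
argument is needed.
\end{abstract}

\section{Weakly interacting lattice systems, and summary of results}

In this paper we consider quantum lattice systems whose Hamiltonian consists
of an \emph{unperturbed operator} $K_0$, which is a sum of gapped on-site
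terms, and of short-range \emph{interaction potentials} multiplied by a
coupling constant $t$. The norm of the perturbation is proportional to the
volume. Ordinary perturbation theory therefore controls the gap only for $t$
in an interval that shrinks as the lattice grows. Del Vecchio, Fr\"ohlich,
Pizzo and Rossi \cite{DFPR}, extending the analysis of chains in \cite{FP},
proved by local block-diagonalization that the gap persists in an interval
independent of the volume. Our purpose is to prove their theorem by an
elementary induction.

Results of this type have been obtained by several other methods. Cluster
expansions are used in \cite{KT, Y3}. One can also conjugate the Hamiltonian
so that its local terms leave the unperturbed ground state invariant, by a
quasi-adiabatic flow \cite{BH, MZ} or by a KAM iteration \cite{DRS}. A
simplified treatment of on-site $K_0$, with an explicit threshold, is given
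in \cite[Appendix B]{K}.

The work closest to ours, and the most elementary earlier proof known to us,
is that of Yarotsky \cite{Y1} (reviewed in \cite[Sect.~2]{Y2}), with its
variant by Bravyi, DiVincenzo and Loss \cite{BDL}. It builds on
\cite{KiT, DK} and has two parts. In the first, the ground state is sought as
the exponential of a sum of commuting creation operators, applied to the
vacuum. The resulting nonlinear equations are solved by a contraction
argument or by a power series, with the help of estimates on nested
commutators. In the second part, the gap is deduced from a linear estimate.
We take from Yarotsky the creation operators (Sect.~\ref{product}), the
$\ell^1$-norm, and the linear estimate (Lemma \ref{gap-lemma}). The first
part, which contains most of the work, is dispensed with altogether. We never
solve an equation for the ground state: it exists by linear algebra, and we
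only compare it with the ground state of a Hamiltonian with one term fewer.

This comparison, Theorem \ref{induction}, is the step that we believe to be
new. Its pattern is borrowed from the inductive proof of the Lov\'asz local
lemma \cite{EL} and from Dobrushin's bounds on ratios of polymer partition
functions \cite{D}; see \cite{SS} for the relation between the two. The idea
of treating one potential at a time, using the gap established in earlier
steps, is also present in \cite{FP, DFPR}.

\subsection{The class of Hamiltonians}

Let $\Lambda=\{1,\dots,N\}^d$ and
$\cH=\bigotimes_{\bi\in\Lambda}\mathbb{C}^M$, with $N,M<\infty$. Fix a unit
vector $\Omega\in\mathbb{C}^M$ and a Hermitian $M\times M$ matrix $H$ such
that
\begin{equation}\label{onsite}
H\Omega=0\,,\qquad \langle x,Hx\rangle\geq\|x\|^2\quad\text{for all }x\perp\Omega\,.
\end{equation}
We write $H_\bi$ for $H$ acting at the site $\bi$. The Hamiltonians of
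\cite{DFPR} are
\begin{equation}\label{Hamiltonian}
K_N(t):=K_0+t\sum_{J_{\bk,\bq}\subseteq\Lambda,\ |\bk|\leq\bar k}V_{J_{\bk,\bq}}\,,
\qquad K_0:=\sum_{\bi\in\Lambda}H_\bi\,,
\end{equation}
where:
\begin{enumerate}
\item[i)] $J_{\bk,\bq}:=\prod_{j=1}^d\{q_j,\dots,q_j+k_j\}$ is a rectangle,
with $k_j\geq 0$; it has $n_\bk:=\prod_{j=1}^d(k_j+1)$ sites;
\item[ii)] $|\bk|:=k_1+\dots+k_d$, and the range $\bar k<\infty$ does not
depend on $N$;
\item[iii)] $V_{J_{\bk,\bq}}$ is Hermitian and supported in $J_{\bk,\bq}$,
with $\|V_{J_{\bk,\bq}}\|\leq1$;
\item[iv)] $t$ is real.
\end{enumerate}

\subsection{Main result}

The following statement is proven in Sect.~\ref{control} (see Theorem
\ref{main-res}).

\begin{mainthm}
Assume \eqref{onsite} and i)--iv), and set
\begin{equation}\label{td}
t_d:=\Big(14\sum_{|\bk|\leq\bar k}n_\bk\,2^{n_\bk}\Big)^{-1}.
\end{equation}
Then, for every $N<\infty$ and every real $t$ with $|t|\leq t_d$,
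\begin{enumerate}
\item[(i)] the ground state of $K_N(t)$ is unique;
\item[(ii)] the gap above the ground-state energy satisfies
$\Delta_N(t)\geq 1-\frac{|t|}{7t_d}\geq\frac67$.
\end{enumerate}
\end{mainthm}

In particular $\Delta_N(t)\geq\frac12$, which is the bound of \cite{DFPR}.
The constant $t_d$ depends on $d$ and $\bar k$, but not on $N$, $M$ or $H$.
If there are only nearest-neighbor potentials, only the $d$ shapes with
$|\bk|=1$ need be counted, and one may take $t_d=1/(112\,d)$. For comparison,
the threshold in \cite[Theorem 1]{BDL}, for qubits on this lattice, is
$2^{-18}/d$.

\medskip\noindent
\textbf{Organization of the paper.}
In Sect.~\ref{strategy} we define the product on $\cH$ and the
\emph{dressed potentials}, and we describe the induction. In
Sect.~\ref{gap-section} we show that a bound on the dressed potentials
implies a gap. In Sect.~\ref{control} we carry out the induction and deduce
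the main result. Four elementary properties of the product are verified in
Appendix \ref{appendix}. No result from the literature is used in the proofs.

\medskip\noindent
\textbf{Notation.}

\noindent
1) For a set $X$, $|X|$ is its cardinality. The symbol $\|\cdot\|$, without
subscript, denotes the Hilbert space norm or the associated operator norm.

\noindent
2) An operator is \emph{supported in} $J\subseteq\Lambda$ if it is the tensor
product of an operator on the sites of $J$ with the identity on the other
sites.

\noindent
3) We set $\Omega_J:=\bigotimes_{\bi\in J}\Omega$. A vector $v\in\cH$ is
\emph{in the vacuum on} $J$ if $v=\Omega_J\otimes v'$ for some vector $v'$ on
the sites of $\Lambda\setminus J$.

\section{Strategy of the proof}\label{strategy}

\subsection{A product on the Hilbert space}\label{product}

We make $\mathbb{C}^M$ into a commutative, associative algebra with unit
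$\Omega$ by setting
\begin{equation}\label{def-product}
(a\Omega+x)(b\Omega+y):=ab\,\Omega+ay+bx\,,\qquad a,b\in\mathbb{C}\,,\quad x,y\perp\Omega\,.
\end{equation}
As a tensor product of such algebras, $\cH$ is a commutative algebra. Its
unit is the vacuum $\Omega_\Lambda$, which we denote by $1$. The operators of
multiplication in this algebra are the creation operators of \cite{Y1, Y2}.

The space $\cH$ is the orthogonal sum of the \emph{sectors}
\[
\cE_X:=\Big(\bigotimes_{\bi\in X}\{\Omega\}^\perp\Big)\otimes\Omega_{\Lambda\setminus X}\,,
\qquad X\subseteq\Lambda\,.
\]
Let $u_X$ be the component of $u\in\cH$ in $\cE_X$. We identify $u_\emptyset$
with the number $\langle\Omega_\Lambda,u\rangle$ and define
\[
\|u\|_1:=\sum_{X\subseteq\Lambda}\|u_X\|\,,\qquad Qu:=u-u_\emptyset\,,
\qquad\text{so that}\qquad \|u\|_1=|u_\emptyset|+\|Qu\|_1\,.
\]

\begin{lem}\label{algebra}
Let $u,v\in\cH$, and let $B$ be an operator supported in $J$.
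\begin{enumerate}
\item[a)] $\|uv\|_1\leq\|u\|_1\|v\|_1$ and
$(uv)_\emptyset=u_\emptyset v_\emptyset$. If $u_\emptyset=1$, then $u$ is
invertible. If in addition $\|u-1\|_1\leq\delta<1$, then
$\|u^{-1}\|_1\leq(1-\delta)^{-1}$.
\item[b)] $K_0(uv)=(K_0u)v+u(K_0v)$. Moreover, $QK_0=K_0$ and
$\|K_0u\|_1\geq\sum_X|X|\,\|u_X\|\geq\|Qu\|_1$.
\item[c)] $\|Bu\|_1\leq2^{|J|/2}\|B\|\,\|u\|_1$.
\item[d)] If $v$ is in the vacuum on $J$, then $B(vu)=v\,(Bu)$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{appendix}.

\subsection{Partial Hamiltonians and dressed potentials}

The shape of the supports plays no role in the argument. We therefore let
$\cJ$ be any family of nonempty subsets of $\Lambda$, and $W_J$, $J\in\cJ$,
any Hermitian operator supported in $J$. Our only hypothesis is
\begin{equation}\label{small}
\eta:=\max_{\bi\in\Lambda}\sum_{J\in\cJ:\,J\ni\bi}w_J\leq\frac1{14}\,,
\qquad\text{where}\quad w_J:=2^{|J|}\|W_J\|\,.
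\end{equation}
With each subfamily $F\subseteq\cJ$ we associate the \emph{partial
Hamiltonian}
\[
K_F:=K_0+\sum_{J\in F}W_J\,,
\]
acting on $\cH$, and its lowest eigenvalue $E_F$.

\begin{defn}
The subfamily $F$ is \emph{regular} if the ground state of $K_F$ is unique
and is not orthogonal to the vacuum. In that case we denote by $\psi_F$ the
ground-state vector with $(\psi_F)_\emptyset=1$. It is invertible by Lemma
\ref{algebra} a), and we define linear operators on $\cH$ by
\begin{equation}\label{dressed}
W_J^F\,u:=\psi_F^{-1}\,W_J(\psi_Fu)\,,\qquad
L_F\,u:=\psi_F^{-1}\,(K_F-E_F)(\psi_Fu)\,.
\end{equation}
The \emph{dressed potential} $W_J^F$ is defined for every $J\in\cJ$, whether
or not $J$ belongs to $F$.
\end{defn}

\subsection{The induction}

The norm $\|\psi_F\|_1$ typically grows exponentially with the volume, and we
never estimate it. Instead we use three implications.
\begin{itemize}
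\item[I)] If the dressed potentials are small, then $L_F$ is bounded below
modulo the vacuum, and $K_F$ has a gap.
\item[II)] Given this lower bound, adding one more potential multiplies the
ground state by a factor close to $1$.
\item[III)] If all such factors are close to $1$, then the dressed potentials
are small. Indeed, in $W_J^F$ the factors cancel, except for those due to
potentials whose supports meet $J$.
\end{itemize}
Implication I) is Lemma \ref{gap-lemma}. Implications II) and III) are the
two halves of the induction step in Theorem \ref{induction}.

\section{The spectral gap of $K_F$}\label{gap-section}

\begin{lem}\label{gap-lemma}
Assume \eqref{small}. Let $F$ be regular, and suppose that
$\|W_J^Fu\|_1\leq w_J\|u\|_1$ for all $J\in F$ and $u\in\cH$. Then
\begin{equation}\label{lower}
\|QL_Fu\|_1\geq(1-2\eta)\,\|Qu\|_1\qquad\text{for all }u\in\cH\,.
\end{equation}
In particular, the gap of $K_F$ above $E_F$ is at least $1-2\eta$.
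\end{lem}

\begin{proof}
Write $\psi=\psi_F$. Since $K_F\psi=E_F\psi$, Lemma \ref{algebra} b) gives
\[
(K_F-E_F)(\psi u)=K_F(\psi u)-u\,(K_F\psi)
=\psi\,(K_0u)+\sum_{J\in F}\big[W_J(\psi u)-u\,(W_J\psi)\big]\,.
\]
Dividing by $\psi$, we obtain
\[
L_Fu=K_0u+\sum_{J\in F}R_Ju\,,\qquad R_Ju:=W_J^Fu-u\,(W_J^F1)\,.
\]
By the hypothesis and Lemma \ref{algebra} a),
$\|R_Ju_X\|_1\leq2w_J\|u_X\|$. If $X\cap J=\emptyset$, then $u_X$ is in the
vacuum on $J$, and $R_Ju_X=0$ by Lemma \ref{algebra} d). Hence
\[
\sum_{J\in F}\|R_Ju\|_1\leq\sum_X\ \sum_{J:\,J\cap X\neq\emptyset}2w_J\|u_X\|
\leq2\eta\sum_X|X|\,\|u_X\|\leq2\eta\,\|K_0u\|_1\,.
\]
Since $QK_0=K_0$ and $Q$ does not increase $\|\cdot\|_1$, it follows that
\[
\|QL_Fu\|_1\geq(1-2\eta)\|K_0u\|_1\geq(1-2\eta)\|Qu\|_1\,.
\]

Now let $\varphi$ be an eigenvector of $K_F$ with eigenvalue $E_F+\lambda$,
$\lambda>0$, and put $u=\psi^{-1}\varphi$. Then $L_Fu=\lambda u$, and
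$Qu\neq0$ because $\varphi$ is not a multiple of $\psi$. Thus \eqref{lower}
yields $\lambda\geq1-2\eta$.
\end{proof}

\section{Control of the ratios and of the dressed potentials}\label{control}

\begin{thm}\label{induction}
Assume \eqref{small}. For every $F\subseteq\cJ$ the following statements
hold.
\begin{enumerate}
\item[S1)] $F$ is regular, and
$\big\|\psi_{F\setminus\{J\}}^{-1}\,\psi_F-1\big\|_1\leq2w_J$ for every
$J\in F$.
\item[S2)] $\|W_J^Fu\|_1\leq w_J\|u\|_1$ for every $J\in\cJ$ and every
$u\in\cH$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|F|$. For $F=\emptyset$, S1) holds with
$\psi_\emptyset=1$, by \eqref{onsite}, and S2) follows from Lemma
\ref{algebra} c). Let $F\neq\emptyset$, and assume S1) and S2) for all proper
subfamilies of $F$.

\medskip\noindent
\emph{Induction step for S1).}
Fix $J\in F$ and set $G:=F\setminus\{J\}$, so that $K_F=K_G+W_J$. Let
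$\varphi\neq0$ be \emph{any} ground-state vector of $K_F$, and put
$u:=\psi_G^{-1}\varphi$. The eigenvalue equation for $\varphi$ reads
\[
L_Gu=(E_F-E_G)\,u-W_J^Gu\,.
\]
By the variational principle, $|E_F-E_G|\leq\|W_J\|\leq\frac12w_J$. Applying
Lemma \ref{gap-lemma} and S2) to $G$, we get
\[
(1-2\eta)\|Qu\|_1\leq\|L_Gu\|_1\leq\tfrac32w_J\big(|u_\emptyset|+\|Qu\|_1\big)\,.
\]
Since $1-2\eta-\frac32w_J\geq1-\frac72\eta\geq\frac34$, this implies
\begin{equation}\label{ratio}
\|Qu\|_1\leq2w_J\,|u_\emptyset|\,.
\end{equation}
As $u\neq0$, we conclude that $\varphi_\emptyset=u_\emptyset\neq0$. Thus no
ground-state vector of $K_F$ is orthogonal to the vacuum. A space of
dimension at least two would contain such a vector, so $F$ is regular. For
$\varphi=\psi_F$ we have $u_\emptyset=1$, and \eqref{ratio} is the bound in
S1).

\medskip\noindent
\emph{Induction step for S2).}
Fix $J\in\cJ$, and now set $G:=\{I\in F: I\cap J=\emptyset\}$. The operator
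$K_G$ is the sum of $\sum_{\bi\in J}H_\bi$ and of an operator supported in
$\Lambda\setminus J$. Hence its ground state $\psi_G$ is in the vacuum on
$J$.

We pass from $G$ to $F$ by adding the elements of $F\setminus G$ one at a
time, in any order. Statement S1) is now known for $F$ and for all its
subfamilies, and it gives
\[
\psi_F=\psi_G\,g\,,\qquad g=\prod_{I\in F\setminus G}g_I\,,\qquad
(g_I)_\emptyset=1\,,\quad\|g_I-1\|_1\leq2w_I\,.
\]
By Lemma \ref{algebra} d), the factor $\psi_G$ cancels in \eqref{dressed}:
\begin{equation}\label{cancel}
W_J^Fu=g^{-1}\psi_G^{-1}\,W_J(\psi_G\,gu)=g^{-1}\,W_J(gu)\,.
\end{equation}
Every $I\in F\setminus G$ contains a site of $J$. We use Lemma \ref{algebra}
a), together with the inequalities $1+a\leq(1-a)^{-1}$ and
$\prod_n(1-a_n)\geq1-\sum_na_n$, valid for $a,a_n\in[0,1)$, to find
\[
\|g\|_1\|g^{-1}\|_1\leq\prod_{I\in F\setminus G}\frac{1+2w_I}{1-2w_I}
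\leq\prod_{\bi\in J}\ \prod_{I\in\cJ:\,I\ni\bi}(1-2w_I)^{-2}
\leq(1-2\eta)^{-2|J|}\leq2^{|J|/2}\,.
\]
The last inequality holds because $(1-2\eta)^{-4}\leq(7/6)^4<2$. With
\eqref{cancel} and Lemma \ref{algebra} c), this gives
\[
\|W_J^Fu\|_1\leq\|g^{-1}\|_1\cdot2^{|J|/2}\|W_J\|\cdot\|g\|_1\|u\|_1
\leq 2^{|J|}\|W_J\|\,\|u\|_1=w_J\|u\|_1\,.\qedhere
\]
\end{proof}

The main result follows at once.

\begin{thm}\label{main-res}
Under \eqref{onsite} and \eqref{small}, the Hamiltonian
$K_0+\sum_{J\in\cJ}W_J$ has a unique ground state and a gap of at least
$1-2\eta$. In particular, for every $N<\infty$ and every real $t$ with
$|t|\leq t_d$, the Hamiltonian $K_N(t)$ in \eqref{Hamiltonian} has a unique
ground state, and
\[
\Delta_N(t)\geq1-\frac{|t|}{7t_d}\geq\frac67\,.
\]
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{induction} and Lemma
\ref{gap-lemma}, with $F=\cJ$. For the second, let $\cJ$ be the family of
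rectangles in \eqref{Hamiltonian}, and let $W_J=tV_J$. For each $\bk$, a
given site lies in at most $n_\bk$ of the rectangles $J_{\bk,\bq}$. Therefore
\[
\eta\leq|t|\sum_{|\bk|\leq\bar k}n_\bk\,2^{n_\bk}=\frac{|t|}{14\,t_d}\leq\frac1{14}\,.\qedhere
\]
\end{proof}

\begin{rem}
In \cite{DFPR} the theorem is obtained by constructing $S=-S^*$ such that
$e^SK_N(t)e^{-S}$ is block-diagonal with respect to the vacuum and its
orthogonal complement. The existence of such an $S$ follows from Theorem
\ref{main-res}: take a logarithm of any unitary matrix that maps the
normalized ground state to $\Omega_\Lambda$. The method of \cite{DFPR} also
factorizes this unitary into local conjugations and bounds the resulting
effective potentials. That additional information is not part of the theorem,
and we do not reprove it.
\end{rem}

\appendix
\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{algebra}]
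a) Let $u=x\otimes\Omega_{\Lambda\setminus X}\in\cE_X$ and
$v=y\otimes\Omega_{\Lambda\setminus Y}\in\cE_Y$. By \eqref{def-product},
$uv=0$ if $X\cap Y\neq\emptyset$. Otherwise
$uv=x\otimes y\otimes\Omega_{\Lambda\setminus(X\cup Y)}$, which lies in
$\cE_{X\cup Y}$ and has norm $\|u\|\,\|v\|$. The first two claims follow by
bilinearity. If $u_\emptyset=1$, the same rule gives
$(1-u)^{|\Lambda|+1}=0$. Hence $u^{-1}=\sum_{n=0}^{|\Lambda|}(1-u)^n$, which
also proves the bound on $\|u^{-1}\|_1$.

b) The matrix $H$ annihilates $\Omega$ and maps $\{\Omega\}^\perp$ into
itself. Thus, for $u=a\Omega+x$ and $v=b\Omega+y$ as in \eqref{def-product},
\[
H(uv)=aHy+bHx=(Hu)v+u(Hv)\,.
\]
The same identity holds for each $H_\bi$ on product vectors, and therefore
for $K_0$ on $\cH$. By \eqref{onsite}, $K_0$ leaves each sector invariant,
vanishes on $\cE_\emptyset$, and satisfies $K_0\geq|X|$ on $\cE_X$. This
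gives the remaining claims.

c) By the triangle inequality we may assume that $u\in\cE_X$. Then $Bu$ lies
in the orthogonal sum of the $2^{|J|}$ sectors $\cE_Y$ with
$Y\setminus J=X\setminus J$. By the Cauchy--Schwarz inequality,
$\|Bu\|_1\leq2^{|J|/2}\|Bu\|\leq2^{|J|/2}\|B\|\,\|u\|$.

d) Since $\Omega$ is the unit of $\mathbb{C}^M$, multiplication by
$v=\Omega_J\otimes v'$ is an operator supported in $\Lambda\setminus J$. It
therefore commutes with $B$.
\end{proof}

\begin{thebibliography}{DFPR}

\bibitem[BDL]{BDL} S.~Bravyi, D.~DiVincenzo, D.~Loss,
\emph{Polynomial-time algorithm for simulation of weakly interacting quantum
spin systems}, Commun. Math. Phys. \textbf{284} (2008), 481--507;
arXiv:0707.1894.

\bibitem[BH]{BH} S.~Bravyi, M.~B.~Hastings,
\emph{A short proof of stability of topological order under local
perturbations}, Commun. Math. Phys. \textbf{307} (2011), 609--627.

\bibitem[DK]{DK} N.~Datta, T.~Kennedy,
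\emph{Expansions for one quasiparticle states in spin 1/2 systems},
J. Stat. Phys. \textbf{108} (2002), 373--399.

\bibitem[DFPR]{DFPR} S.~Del Vecchio, J.~Fr\"ohlich, A.~Pizzo, S.~Rossi,
\emph{Local iterative block-diagonalization of gapped Hamiltonians: a new
tool in singular perturbation theory}, J. Math. Phys. \textbf{63} (2022),
073503.

\bibitem[DRS]{DRS} W.~De Roeck, M.~Sch\"utz,
\emph{An exponentially local spectral flow for possibly non-self-adjoint
perturbations of non-interacting quantum spins, inspired by KAM theory},
Lett. Math. Phys. \textbf{107} (2017), 505--532; arXiv:1512.07612.

\bibitem[D]{D} R.~L.~Dobrushin,
\emph{Estimates of semi-invariants for the Ising model at low temperatures},
Amer. Math. Soc. Transl. Ser.~2 \textbf{177} (1996), 59--81.

\bibitem[EL]{EL} P.~Erd\H{o}s, L.~Lov\'asz,
\emph{Problems and results on 3-chromatic hypergraphs and some related
questions}, in: Infinite and Finite Sets, Vol.~II, North-Holland, 1975.

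\bibitem[FP]{FP} J.~Fr\"ohlich, A.~Pizzo,
\emph{Lie-Schwinger block-diagonalization and gapped quantum chains},
Commun. Math. Phys. \textbf{375} (2020), 2039--2069; arXiv:1812.02457.

\bibitem[KT]{KT} T.~Kennedy, H.~Tasaki,
\emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin
chains}, Commun. Math. Phys. \textbf{147} (1992), 431--484.

\bibitem[KiT]{KiT} J.~R.~Kirkwood, L.~E.~Thomas,
\emph{Expansions and phase transitions for the ground state of quantum Ising
lattice systems}, Commun. Math. Phys. \textbf{88} (1983), 569--580.

\bibitem[K]{K} Y.~Kubota,
\emph{Stable homotopy theory of invertible gapped quantum spin systems I:
Kitaev's $\Omega$-spectrum}, arXiv:2503.12618.

\bibitem[MZ]{MZ} S.~Michalakis, J.~P.~Zwolak,
\emph{Stability of frustration-free Hamiltonians},
Commun. Math. Phys. \textbf{322} (2013), 277--302.

\bibitem[SS]{SS} A.~D.~Scott, A.~D.~Sokal,
\emph{The repulsive lattice gas, the independent-set polynomial, and the
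Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem[Y1]{Y1} D.~A.~Yarotsky,
\emph{Perturbations of ground states in weakly interacting quantum spin
systems}, J. Math. Phys. \textbf{45} (2004), 2134--2152.

\bibitem[Y2]{Y2} D.~A.~Yarotsky,
\emph{Quasi-particles in weak perturbations of non-interacting quantum
lattice systems}, arXiv:math-ph/0411042.

\bibitem[Y3]{Y3} D.~A.~Yarotsky,
\emph{Ground states in relatively bounded quantum perturbations of classical
lattice systems}, Commun. Math. Phys. \textbf{261} (2006), 799--819.

\end{thebibliography}

\end{document}
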